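\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\bB{\mathbb{B}}
\def\sP{\mathcal{P}}
\def\sT{\mathcal{T}}
\def\e{\mathrm{e}}
\newcommand{\gp}[2]{(#1\,|\,#2)}

\title{Growth and dimension of branching random walks\\ on hyperbolic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}
Consider a branching random walk with mean offspring $\lambda$ on a nonelementary hyperbolic group, driven by an admissible, symmetric, superexponential step distribution of spectral radius $\rho$. Sidoravicius, Wang and Xiang showed that for $\lambda\le\rho^{-1}$ its trace has the same growth rate $H(\lambda)$ as the Green function, that $H$ has critical exponent $1/2$ at $\rho^{-1}$, and that for $\lambda<\rho^{-1}$ the limit set has Hausdorff dimension $\log_aH(\lambda)$ in a visual metric of parameter $a$. We give a short proof of all these statements. For $\lambda<\rho^{-1}$, growth and dimension are computed without Ancona inequalities. The critical exponent is deduced from Gou\"ezel's Green function estimates by convexity, in place of automata and transfer operators. A brief additional argument gives the dimension at $\lambda=\rho^{-1}$ as well.

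\tableofcontents

\section{Introduction and main results}

Let $\Gamma$ be a finitely generated group with identity $e$, let $\mu$ be a probability on $\Gamma$, and let $\nu$ be a probability on $\{1,2,\ldots\}$ with finite mean $\lambda$. The branching random walk $\mathrm{BRW}(\Gamma,\nu,\mu)$ starts with a single particle at $e$. In each generation, a particle at $x$ is replaced by a $\nu$-distributed number of children, and each child is placed at $xg$ with probability $\mu(g)$, all choices being independent. The \emph{trace} $\sP$ is the set of sites that are occupied at some time. Throughout, $\mu$ is \emph{symmetric}, \emph{admissible} (its support generates $\Gamma$ as a semigroup) and \emph{superexponential} ($\sum_g\e^{t|g|}\mu(g)<\infty$ for all $t$). Here $|g|=d(e,g)$ for a fixed word metric $d$.

Let $Y$ be the $\mu$-random walk started at $e$, with transition probabilities $p_n(x,y)$ and spectral radius $\rho=\limsup_n p_n(e,e)^{1/n}$, and put $R=\rho^{-1}$. The BRW is transient exactly when $\lambda\le R$ \cite{BP94,GM06}. In this regime one measures the trace by the numbers $M_n=|\sP\cap\bS_n|$, where $\bS_n=\{x:|x|=n\}$. If $\Gamma$ is hyperbolic, one can also measure the \emph{limit set} $\Lambda$, which consists of the accumulation points of $\sP$ in the boundary $\partial\Gamma$, using a visual metric $d_a$ with parameter $a>1$. The model result concerns trees, and goes back to Liggett \cite{L96} in the isotropic case.

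\begin{thmA}[Hueter and Lalley \cite{HL00}, Lalley \cite{L06}]
For a transient nearest-neighbor BRW on a nonabelian free group, $\limsup_nM_n^{1/n}$ is almost surely constant, and its logarithm in base $a$ is $\dim_H\Lambda$. This dimension is at most $\frac12\dim_H\partial\Gamma$ and has a square-root singularity at $\lambda=R$.
\end{thmA}

Related results were obtained for the hyperbolic plane in \cite{LS97} and for free products in \cite{CGM12}. Sidoravicius, Wang and Xiang \cite{SWX} treated all nonelementary hyperbolic groups. To state their theorems, put $v=\limsup_n\frac1n\log|\bS_n|$ and, for $1\le r\le R$,
\[
G_r(x,y)=\sum_{n\ge0}r^np_n(x,y),\qquad H_n(r)=\sum_{x\in\bS_n}G_r(e,x),\qquad H(r)=\limsup_{n\to\infty}H_n(r)^{1/n}.
\]

\begin{thm}\label{T:1}
Let $\Gamma$ be a nonelementary hyperbolic group and $\lambda\in[1,R]$. Then
\[
\limsup_{n\to\infty}M_n^{1/n}=H(\lambda)\quad\text{a.s.}
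\]
The function $H$ is continuous and strictly increasing on $[1,R]$, with values in $[1,\e^{v/2}]$, and there is $C_*>0$ such that
\[
H(R)-H(\lambda)\sim C_*\sqrt{R-\lambda}\quad\text{as }\lambda\uparrow R.
\]
\end{thm}

\begin{thm}\label{T:2}
Under the same assumptions, $(\Lambda,d_a)$ almost surely has Hausdorff dimension $h(\lambda)=\log_aH(\lambda)$. The function $h$ is continuous and strictly increasing on $[1,R]$, it is at most $\frac12\dim_H\partial\Gamma$, and
\[
h(R)-h(\lambda)\sim\frac{C_*}{H(R)\log a}\sqrt{R-\lambda}\quad\text{as }\lambda\uparrow R.
\]
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{SWX}, except that the dimension at $\lambda=R$ is left there as a conjecture. The proof in \cite{SWX} applies Ancona inequalities to get purely exponential growth of $H_n$ and a two-point estimate for the trace. It continues with geodesic tracking and a Frostman measure, and obtains the exponent by perturbing transfer operators on the Cannon automaton.

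Dussaule, Wang and Yang \cite{DWY} extended the growth and dimension formulas to relatively hyperbolic groups and to $\lambda=R$, for finitely supported $\mu$. They report a gap in the construction of the Frostman measure in \cite{SWX} and replace it by a random Patterson--Sullivan measure. They do not treat the exponent. Recently Lai \cite{Lai} revisited the growth formula by means of sharp two-point estimates for local times.

Our purpose is to give a simpler proof. It has four steps.

\begin{enumerate}[(1)]
\item For $r<R$, the number $s=\log H(r)$ solves $\psi(s)=-\log r$, where $\psi(s)$ is the exponential rate of $\E\,\e^{-s|Y_n|}$. Continuity, strict monotonicity and the bound $\e^{v/2}$ are read off from the convex function $\psi$. On free groups, a dual formula in terms of the rate function of $|Y_n|/n$ appears in \cite{LMW}. Continuity below $R$ on general groups was proved differently in \cite{DWY2}.

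\item A single Galton--Watson tree, embedded in the trace along a free subsemigroup, gives the lower bounds for both growth and dimension. Only one-point hitting probabilities are needed. Embedded Galton--Watson trees were used for this purpose in \cite{LS97,HL00}, and the extraction of a large tree from a group is in the spirit of \cite{BJ97,Y19}.

\item For the upper bound on dimension, we stop each line of descent at a step that is at least as long, in the visual metric, as all later steps. This produces a cover of $\Lambda$ which is controlled by one first moment.

\item The normalized derivative $\sqrt{R-r}\,\partial_r\log(rG_r(e,x))$ is additive along geodesics up to a bounded error. It follows that $\log H(r)=Q(t)+o(t)$, where $t=2\sqrt{R-r}$ and $Q$ is convex. The exponent $1/2$ then expresses the existence of the one-sided derivative $Q'(0+)$.
\end{enumerate}

\begin{remark}
\begin{enumerate}[(i)]
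\item No result of \cite{SWX} or \cite{DWY} is used. Besides textbook facts, we quote only Gou\"ezel's estimates for the Green function (Theorem~\ref{T:G}), all of which are also inputs of \cite{SWX}. We need them only for the behavior at $R$. Gou\"ezel's proof of his pointwise asymptotics uses thermodynamic formalism, and we do not reprove it. The passage from a fixed point $x$ to the growth rate over spheres is proved here in full.
\item Sections \ref{s:green}--\ref{s:exp} prove the theorems of \cite{SWX}. The dimension at $\lambda=R$ is a supplement, proved in \S\ref{s:crit}. We have not found it in the literature for infinitely supported $\mu$.
\end{enumerate}
\end{remark}

Section~\ref{s:pre} collects the background, and \S\S\ref{s:green}--\ref{s:exp} carry out the four steps in order. The letters $c$ and $C$ stand for positive constants that can differ between occurrences, and $\bB_n=\{x:|x|\le n\}$.

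\section{Preliminaries}\label{s:pre}

\subsection{Hyperbolic groups}

From now on $\Gamma$ is a nonelementary hyperbolic group; see \cite{G87,GH90} for the facts below. The Gromov product is $\gp{x}{y}_z=\frac12(d(z,x)+d(z,y)-d(x,y))$, and we omit the subscript when $z=e$. Moving one of the three points a distance $t$ changes it by at most $t$. Hyperbolicity means that, for some $\delta\ge0$,
\begin{equation}\label{e:hyp}
\gp{x}{y}\ge\min\{\gp{x}{z},\gp{y}{z}\}-\delta,\qquad x,y,z\in\Gamma.
\end{equation}
There is a constant $\kappa$ such that, if $p$ is a vertex of a geodesic segment closest to $z$, then
\begin{equation}\label{e:proj}
d(z,q)\ge d(z,p)+d(p,q)-\kappa\quad\text{for every vertex $q$ of the segment.}
\end{equation}

The group acts by homeomorphisms on the compact space $\overline\Gamma=\Gamma\cup\partial\Gamma$, and every orbit is infinite because $\Gamma$ is nonelementary. For $a>1$ close to $1$, the topology of $\overline\Gamma$ is given by a metric with
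\begin{equation}\label{e:vis}
c\,a^{-\gp{x}{y}}\le d_a(x,y)\le C\,a^{-\gp{x}{y}},\qquad x\ne y.
\end{equation}
A visual metric with parameter $b$ is a metric on $\partial\Gamma$ that satisfies \eqref{e:vis} with $b$ in place of $a$. It is comparable to $d_a^{\log b/\log a}$, so the product $\log a\cdot\dim_H\Lambda$ is the same for all visual metrics. We may therefore work with a metric $d_a$ defined on all of $\overline\Gamma$. By \cite{C93}, $\dim_H\partial\Gamma=v/\log a$.

The next lemma is a variant of the extension lemmas in \cite[Lemma 2.4]{G14} and \cite{Y19}.

\begin{lemm}\label{L:turn}
There are an integer $D\ge\delta$, finitely many sets $U_i\times V_i\times W_i$ covering $\Gamma^3$, and elements $g_i\in\bB_D$ such that $\gp{x}{g_iz}\le D$ for all $x\in U_i\cup V_i$ and $z\in W_i$.
\end{lemm}

\begin{proof}
Given $(\xi,\xi',\zeta)\in\overline\Gamma^3$, choose $g$ with $g\zeta\notin\{\xi,\xi'\}$. The three points have neighborhoods $U,V,W$ such that $gW$ is at positive $d_a$-distance from $U\cup V$. By \eqref{e:vis}, $\gp{x}{gz}$ is bounded for $x\in U\cup V$ and $z\in W$. Take a finite subcover of $\overline\Gamma^3$, and then take $D$ large.
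\end{proof}

\subsection{Random walks}

The Markov operator of $Y$ has norm $\rho<1$ on $\ell^2(\Gamma)$, and $G_R$ is finite \cite{W00}. In particular,
\begin{equation}\label{e:l2}
p_n(x,y)\le\|p_n(x,\cdot)\|_2\le\rho^n.
\end{equation}
The function $G_r$ is symmetric and left invariant. It is a sum over paths, a path of $n$ steps being weighted by $r^n$ times its probability. Splitting at the first visit to $y$ shows that the paths from $x$ to $z$ through $y$ have total weight $G_r(x,y)G_r(y,z)/G_r(e,e)$. Hence
\begin{equation}\label{e:triv}
G_r(x,y)G_r(y,z)\le G_R(e,e)\,G_r(x,z).
\end{equation}

The following estimates are \cite[Theorems 2.3, 2.9 and 3.1]{G14}. They were extended from finitely supported to superexponential measures in \cite{G15}; see Theorems 1.3, 1.4 and 4.10 there. We apply them only in \S\ref{s:exp}.

\begin{thm}[Gou\"ezel]\label{T:G}
The following statements hold, with constants independent of $r\in[1,R]$.
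\begin{enumerate}
\item[\rm(G1)] For each $t\ge0$ there is $C$ such that $G_r(x,z)\le C\,G_r(x,y)G_r(y,z)$ whenever $\gp{x}{z}_y\le t$.
\item[\rm(G2)] There are $C$, $n_0$ and $\theta\in(0,1)$ such that
\[
\left|\frac{G_r(x,y)G_r(x',y')}{G_r(x,y')G_r(x',y)}-1\right|\le C\theta^n
\]
whenever $n\ge n_0$ and both $d(x,y)+d(x',y')$ and $d(x,y')+d(x',y)$ are at least $d(x,x')+d(y,y')+2n$.
\item[\rm(G3)] For each $x$, the quantity $\sqrt{R-r}\,\partial_rG_r(e,x)$ has a limit in $(0,\infty)$ as $r\uparrow R$.
\end{enumerate}
\end{thm}

The hypothesis in (G2) says that, in an approximating tree, $\{x,x'\}$ and $\{y,y'\}$ are separated by a segment of length at least $n$, up to an additive constant.

\subsection{Branching random walks}

Let $\sT$ be the genealogical tree, with root $\emptyset$. A particle $u$ has generation $|u|$ and position $X_u$. If $u\neq\emptyset$, it has a parent $u^-$ and an increment $\Delta_u=X_{u^-}^{-1}X_u$. A \emph{ray} is an infinite line of descent $\gamma=(\gamma_0,\gamma_1,\ldots)$ from the root. The expected number of particles of generation $n$ at $x$ is $\lambda^np_n(e,x)$, so the expected total number at $x$ is $G_\lambda(e,x)$. Thus for $\lambda\le R$, almost surely each site carries finitely many particles, $\sP$ is infinite, and $\Lambda\neq\emptyset$.

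We use two classical facts about a Galton--Watson tree $\tau$ with bounded offspring numbers of mean $\alpha>1$; see \cite{H81,LP16}. Its boundary $\partial\tau$ is the set of its rays, and two rays that share exactly $j$ edges are at distance $\e^{-j}$. The tree is infinite with positive probability, and almost surely on this event its generations $\tau_j$ and its boundary satisfy
\begin{equation}\label{e:GW}
\lim_{j\to\infty}|\tau_j|^{1/j}=\alpha,\qquad\dim_H\partial\tau=\log\alpha.
\end{equation}

\section{Growth of the Green function}\label{s:green}

This section uses only \eqref{e:l2} and $\rho<1$, and not hyperbolicity.

\begin{thm}\label{T:H}
On $[1,R)$ the function $H$ is continuous and strictly increasing, with $H(1)=1$ and $H\le\e^{v/2}$. Moreover, if $1<r<R$ and $0<s<\log H(r)$, then
\begin{equation}\label{e:sup}
\sup_{k,m\ge0}\ \e^{-sm}\,r^k\,\P(|Y_k|=m)=\infty.
\end{equation}
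\end{thm}

\begin{proof}
For $s\ge0$ put $\phi_k(s)=\E\,\e^{-s|Y_k|}$. The triangle inequality gives $\phi_{k+l}\ge\phi_k\phi_l$, so
\[
\psi(s)=\lim_{k\to\infty}\tfrac1k\log\phi_k(s)
\]
exists and lies in $[\log\phi_1(s),0]$. These bounds show that $\psi(0)=0$ and that $\psi$ is continuous at $0$. By H\"older's inequality $\psi$ is convex, hence continuous on $[0,\infty)$.

Since $\phi_k(s)\ge p_k(e,e)$, we have $\psi\ge\log\rho$. Equality holds for $s>v/2$, because then $\sum_x\e^{-2s|x|}<\infty$, and Cauchy--Schwarz and \eqref{e:l2} give $\phi_k(s)\le C\rho^k$. Let $s_*\in(0,v/2]$ be the first point at which $\psi=\log\rho$. By convexity, $\psi$ is a decreasing homeomorphism from $[0,s_*]$ onto $[\log\rho,0]$.

For $r\in[1,R)$ let $s_r\in[0,s_*)$ be the solution of $\psi(s_r)=-\log r$. The series
\[
\sum_{n\ge0}H_n(r)\e^{-sn}=\sum_{k\ge0}r^k\phi_k(s)
\]
converges for $s>s_r$, and diverges for $0\le s<s_r$ and for $s=0$. Therefore $\log H(r)=s_r$, which proves the first assertion.

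Suppose that the supremum in \eqref{e:sup} is finite, and let $s<s'<s_r$. Then $r^k\phi_k(s')\le C\sum_m\e^{-(s'-s)m}$ is bounded in $k$. This contradicts $\log r+\psi(s')>0$.
\end{proof}

Theorem~\ref{T:exp} below, whose proof depends only on \S\ref{s:pre}, shows that $H(R-)=H(R)$. So the first assertion of Theorem~\ref{T:H} holds on all of $[1,R]$. In the next two sections this is needed only when $\lambda=R$.

\section{Volume growth of the trace}\label{s:vol}

\begin{thm}\label{T:vol}
If $\lambda\in[1,R]$, then $\limsup_nM_n^{1/n}=H(\lambda)$ almost surely.
\end{thm}

The lower bound comes from a tree inside the trace. We use the same symbol for a word with letters in $\Gamma$ and for its product. Call a set $B\subset\bB_L$ an \emph{$L$-alphabet} if any two nonempty words $w,w'$ over $B$ with different first letters satisfy
\begin{equation}\label{e:alph}
w\ne w'\ \text{in }\Gamma\qquad\text{and}\qquad\gp{w}{w'}\le L.
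\end{equation}
By cancelling a common prefix, one sees that distinct words with the same number of letters then have distinct products.

\begin{prop}\label{P:tree}
Let $\lambda\in(1,R]$ and $0<s<\log H(\lambda)$. There are $L\ge1$ and an $L$-alphabet $B$ such that, almost surely, some $x\in\Gamma$ and some prefix-closed set $\tau$ of words over $B$ have the following properties:
\begin{enumerate}[(i)]
\item the points $xw$, $w\in\tau$, are the positions of distinct particles;
\item for all large $j$, the tree $\tau$ contains at least $\e^{sLj}$ words with $j$ letters;
\item $\dim_H\partial\tau\ge sL$.
\end{enumerate}
\end{prop}

\subsection{Hitting probabilities and alphabets}

The first lemma is a fixed-time version of a computation in \cite[\S4.1]{SWX}.

\begin{lemm}\label{L:hit}
Suppose that $\nu$ is finitely supported and $\lambda<R$. There is $c>0$ such that, for all $n$ and $x$, generation $n$ occupies $x$ with probability at least $c\,\lambda^np_n(e,x)$.
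\end{lemm}

\begin{proof}
Let $Z$ be the number of particles of generation $n$ at $x$, and assume that $\E Z=\lambda^np_n(e,x)>0$. Put $\sigma=\sum_kk(k-1)\nu(k)$. We sort pairs of particles by the generation $j$ and the position $z$ of their last common ancestor, and bound one factor $p_{n-j}(z,x)$ by $\rho^{n-j}$:
\[
\E[Z(Z-1)]=\sigma\sum_{j<n}\sum_z\lambda^jp_j(e,z)\bigl(\lambda^{n-j-1}p_{n-j}(z,x)\bigr)^2
\le\sigma\,\E Z\sum_{j<n}(\lambda\rho)^{n-j}.
\]
Thus $\E Z^2\le C\,\E Z$, and $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge c\,\E Z$.
\end{proof}

Let $D$ and $g_i$ be as in Lemma~\ref{L:turn}. The induction in the next proof is the usual local-to-global argument in hyperbolic spaces.

\begin{lemm}\label{L:alph}
There is $N$ such that each sphere $\bS_m$ with $m>7D$ is a union of at most $N$ sets $A$, for each of which some translate $g_iA$ is an $(m+D)$-alphabet.
\end{lemm}

\begin{proof}
Color $\Gamma$ greedily with $|\bB_{14D}|$ colors so that distinct points of the same color are more than $14D$ apart. Fix a color and an index $i$. Let $A$ be the set of $x\in\bS_m$ of that color with $(x^{-1},x^{-1},x)\in U_i\times V_i\times W_i$. These sets cover $\bS_m$, and their number is bounded independently of $m$. For letters $b=g_ix$ and $b'=g_ix'$ in $g_iA$ we have
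\[
m-D\le|b|\le m+D,\qquad\gp{b^{-1}}{b'}\le\gp{x^{-1}}{g_ix'}+D\le2D.
\]
If $b\ne b'$, then $d(b,b')>14D$, and so $\gp{b}{b'}<m-6D$.

We claim that $\gp{b}{w}\ge m-4D$ whenever the word $w$ begins with $b$. This is clear if $w=b$. Suppose it holds for $w$, and let $b'$ be any letter. By \eqref{e:hyp},
\[
\min\{\gp{b'^{-1}}{w},\gp{b}{w}\}\le\gp{b'^{-1}}{b}+\delta\le3D.
\]
Since $\gp{b}{w}\ge m-4D>3D$, this forces $\gp{b'^{-1}}{w}\le3D$. Hence $\gp{b'}{b'w}=|b'|-\gp{b'^{-1}}{w}\ge m-4D$, and the claim follows by induction.

Now let $w,w'$ begin with $b\ne b'$. Two applications of \eqref{e:hyp} give
\[
\min\{m-4D,\gp{w}{w'}\}\le\gp{b}{b'}+2\delta<m-4D.
\]
Thus $\gp{w}{w'}<m-4D\le\gp{b}{w}\le|w|=\gp{w}{w}$, which proves both parts of \eqref{e:alph}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:tree}}

Let each particle keep only its first $l$ children and, independently with probability $\varepsilon>0$, only its first child. For $l$ large and $\varepsilon$ small, the remaining BRW has mean offspring in $(1,\lambda)$ and as close to $\lambda$ as we wish. Since $H$ is continuous, we may therefore assume that $\nu$ is finitely supported and $1<\lambda<R$.

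For each $i$ fix $n_i$ with $p_{n_i}(e,g_i)>0$. Given $k\ge0$ and $m>7D$, Lemma~\ref{L:alph} provides an $(m+D)$-alphabet $B=g_iA$ with $\P(Y_k\in A)\ge\P(|Y_k|=m)/N$. Put $n=n_i+k$, and let $\alpha$ be the expected number of sites of $B$ occupied by generation $n$. By Lemma~\ref{L:hit},
\[
\alpha\ge c\,\lambda^n\,\P(Y_n\in B)\ge c\,\lambda^k\,p_{n_i}(e,g_i)\,\P(Y_k\in A)\ge c'\lambda^k\,\P(|Y_k|=m),
\]
with $c'>0$ independent of $k$ and $m$. In \eqref{e:sup} with $r=\lambda$, the terms with $m\le7D$ are bounded, by \eqref{e:l2}. So we can fix $k$ and $m>7D$ such that $\alpha>\e^{sL}$, where $L=m+D$.

We build a tree $\tau$ of words, and attach to each $w\in\tau$ with $j$ letters a particle $u(w)$ of generation $jn$ located at $w$. The empty word belongs to $\tau$ and is given the root. For $w\in\tau$ and $b\in B$, put $wb$ in $\tau$ if $u(w)$ has a descendant at $wb$ exactly $n$ generations later, and let $u(wb)$ be the lexicographically first such descendant. These choices involve no later generation, and distinct words receive distinct particles. By the branching property and left invariance, $\tau$ is a Galton--Watson tree with at most $|B|$ children per vertex and mean $\alpha$. By \eqref{e:GW}, properties (i)--(iii) hold with $x=e$ on an event of some probability $q>0$.

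The construction can be started from any particle $u$, with $x=X_u$. The particles of one generation give independent trials, each succeeding with probability $q$. Since there are no deaths without offspring and $\lambda>1$, the generation sizes tend to infinity almost surely. Hence almost surely some trial succeeds. \qed

\subsection{Proof of Theorem~\ref{T:vol}}

We have $\E M_n\le H_n(\lambda)$. So for each $s>\log H(\lambda)$ the series $\sum_nM_n\e^{-sn}$ has finite mean and converges almost surely. This is the upper bound. If $\lambda=1$, the lower bound holds because $\sP$ is infinite and $H(1)=1$. Otherwise let $0<s<\log H(\lambda)$. By Proposition~\ref{P:tree}(i) and (ii), almost surely $|\sP\cap\bB_{|x|+Lj}|\ge\e^{sLj}$ for all large $j$. Hence $\limsup_nM_n^{1/n}\ge\e^s$, and we let $s\uparrow\log H(\lambda)$. \qed

\section{Hausdorff dimension of the limit set}\label{s:dim}

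\begin{thm}\label{T:dim}
If $\lambda\in[1,R]$, then $\dim_H\Lambda\ge h(\lambda)$ almost surely. If $\lambda<R$, then equality holds almost surely.
\end{thm}

\subsection{A covering lemma}

For $u\ne\emptyset$ let $\ell_u=d_a(X_{u^-},X_u)$ be the visual length of the last step of $u$. The following lemma is deterministic.

\begin{lemm}\label{L:cover}
Let $s>0$ and $0<\varepsilon<1$. Suppose that
\[
\sum_{u\ne\emptyset}\ell_u^s<\infty\qquad\text{and}\qquad J:=\sup_{\gamma}\sum_{n\ge1}\ell_{\gamma_n}^{\varepsilon}<\infty,
\]
where $\gamma$ ranges over the rays of $\sT$. Then $\dim_H\Lambda\le s/(1-\varepsilon)$.
\end{lemm}

\begin{proof}
Let $\xi\in\Lambda$, and choose distinct particles $u_j$ with $X_{u_j}\to\xi$. Since $\sT$ is locally finite, there is a ray $\gamma$ such that each $\gamma_n$ is an ancestor of infinitely many $u_j$. Adding the step lengths from $\gamma_n$ to these $u_j$ gives
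\[
d_a(X_{\gamma_n},\xi)\le J\sup_{|u|>n}\ell_u^{1-\varepsilon}.
\]
The right side tends to $0$, so $X_{\gamma_n}\to\xi$. Since $\ell_{\gamma_n}\to0$, there are infinitely many $n$ with $\ell_{\gamma_n}=\max_{m\ge n}\ell_{\gamma_m}$. For such $n$,
\[
d_a(X_{\gamma_n},\xi)\le\sum_{m>n}\ell_{\gamma_m}\le J\,\ell_{\gamma_n}^{1-\varepsilon}.
\]
Thus, for every $k$, the closed balls with centers $X_u$ and radii $J\ell_u^{1-\varepsilon}$, $|u|\ge k$, cover $\Lambda$. The sum of their diameters to the power $s/(1-\varepsilon)$ is at most $(2J)^{s/(1-\varepsilon)}\sum_{|u|\ge k}\ell_u^s$, which tends to $0$.
\end{proof}

\subsection{Proof of the upper bound}

Since $\gp{x}{xg}\ge|x|-|g|$, \eqref{e:vis} gives
\begin{equation}\label{e:ell}
\ell_u\le C\,a^{|\Delta_u|-|X_{u^-}|}.
\end{equation}
For $\beta\ge1$ with $\beta\lambda\le R$, for $s>h(\beta\lambda)$ and for any $t\ge0$, summing over the generation and position of the parent gives
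\begin{equation}\label{e:first}
\E\sum_{u\ne\emptyset}\beta^{|u|}a^{t|\Delta_u|-s|X_{u^-}|}
=\beta\lambda\sum_g\mu(g)a^{t|g|}\sum_{n\ge0}H_n(\beta\lambda)a^{-sn}<\infty.
\end{equation}
Now let $\lambda<R$ and $s>h(\lambda)$. By Theorem~\ref{T:H} there is $\beta>1$ with $\beta\lambda<R$ and $s>h(\beta\lambda)$. Taking $t=s$, we find that $\Xi=\sum_u\beta^{|u|}\ell_u^s$ is almost surely finite. Then $\ell_u\le(\Xi\beta^{-|u|})^{1/s}$ for all $u\neq\emptyset$, so both hypotheses of Lemma~\ref{L:cover} hold for every $\varepsilon\in(0,1)$. Letting $\varepsilon\downarrow0$ and $s\downarrow h(\lambda)$ gives $\dim_H\Lambda\le h(\lambda)$. \qed

\subsection{Proof of the lower bound}

Since $h(1)=0$, we may assume $\lambda>1$. Let $0<s<\log H(\lambda)$, and take $L$, $x$ and $\tau$ from Proposition~\ref{P:tree}. For each infinite word $\omega\in\partial\tau$, choose a subsequential limit $\pi(\omega)\in\overline\Gamma$ of the points $xw$, where $w$ runs through the prefixes of $\omega$. By (i) and transience, $\pi(\omega)\in\Lambda$.

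Suppose that the longest common prefix $y$ of $\omega\neq\omega'$ has $j$ letters. By \eqref{e:alph}, longer prefixes $yw$ of $\omega$ and $yw'$ of $\omega'$ satisfy $xyw\ne xyw'$ and
\[
\gp{xyw}{xyw'}\le|xy|+\gp{w}{w'}\le|x|+(j+1)L.
\]
Using \eqref{e:vis} and passing to the limit, we get $d_a(\pi(\omega),\pi(\omega'))\ge c\,a^{-Lj}$, with $c$ independent of $\omega$ and $\omega'$. So $\pi$ is injective, and its inverse is H\"older continuous with exponent $1/(L\log a)$. By (iii),
\[
\dim_H\Lambda\ge\frac{\dim_H\partial\tau}{L\log a}\ge\frac{s}{\log a}.
\]
Letting $s\uparrow\log H(\lambda)$ completes the proof of Theorem~\ref{T:dim}. \qed

\section{Critical exponent}\label{s:exp}

\begin{thm}\label{T:exp}
There is $C_0>0$ such that $\log H(R)-\log H(r)\sim C_0\sqrt{R-r}$ as $r\uparrow R$.
\end{thm}

\subsection{The logarithmic derivative of the Green function}

In this subsection $r\in[1,R)$, we write $G=G_r$, and all constants are independent of $r$. Put
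\[
K_{x,y}(z)=\frac{G(x,z)G(z,y)}{G(x,y)},\qquad\eta(r)=\sum_zG(e,z)^2.
\]
Since $\partial_r(rG_r(x,y))=\sum_n(n+1)r^np_n(x,y)=\sum_zG(x,z)G(z,y)$, we have
\begin{equation}\label{e:f}
f_r(x):=\sqrt{R-r}\;\partial_r\log\bigl(rG_r(e,x)\bigr)=\frac{\sqrt{R-r}}{r}\sum_zK_{e,x}(z),
\end{equation}
and also $\eta(r)=\partial_r(rG_r(e,e))$. By (G3), $f_r(x)$ has a finite limit $f(x)$ as $r\uparrow R$ for each $x$, and
\begin{equation}\label{e:eta}
c\le\eta(r)\sqrt{R-r}\le C.
\end{equation}
To estimate the sum in \eqref{e:f}, we sort the points $z$ by their projections to a geodesic. This idea is taken from \cite{GL13,G14}; compare \cite[Lemmas 3.20 and 3.23]{G14}.

\begin{lemm}\label{L:add}
There is $C_1$ such that $|f_r(xy)-f_r(x)-f_r(y)|\le C_1$ whenever $|xy|=|x|+|y|$.
\end{lemm}

\begin{proof}
We first check that, after increasing the constant $\theta<1$ of (G2),
\begin{equation}\label{e:decay}
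G_R(e,x)\le C\theta^{|x|}.
\end{equation}
The loops at $e$ that visit $x$ have total weight $G_R(e,x)^2/G_R(e,e)$. All loops together have finite weight, and each visits finitely many points. So $G_R(e,x)\to0$ as $|x|\to\infty$, by dominated convergence. Choose $l$ such that $C\,G_R(e,\cdot)\le1/2$ on $\bS_l$, where $C$ is the constant of (G1) for $t=0$. Cutting a geodesic into pieces of length $l$ gives \eqref{e:decay}.

Now take a geodesic segment from $x$ to $w$ and a vertex $y$ on it. For $z\in\Gamma$, let $p$ be a closest vertex of the segment and let $k=d(p,y)$. We claim that
\begin{equation}\label{e:K}
|K_{x,w}(z)-K_{x,y}(z)-K_{y,w}(z)|\le C\theta^k\,G(p,z)^2.
\end{equation}
By symmetry we may assume that $p$ lies between $x$ and $y$. For vertices $q,q'$ of the segment, \eqref{e:proj} and (G1), followed by \eqref{e:triv}, give
\begin{equation}\label{e:Kq}
K_{q,q'}(z)\le C\,G(p,z)^2K_{q,q'}(p)\le C\,G(p,z)^2.
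\end{equation}
This proves \eqref{e:K} for $k\le n_0+\kappa$, so suppose $k>n_0+\kappa$. Since $y$ lies between $p$ and $w$, (G1) and \eqref{e:decay} give $K_{y,w}(p)\le C\,G(p,y)^2\le C\theta^k$. Hence $K_{y,w}(z)\le C\theta^kG(p,z)^2$. Next, by \eqref{e:proj}, both $d(x,y)+d(z,w)$ and $d(x,w)+d(z,y)$ are at least
\[
d(x,p)+d(p,z)+d(y,w)+2k-\kappa\ \ge\ d(x,z)+d(y,w)+2k-\kappa.
\]
Therefore (G2) gives
\[
\left|\frac{K_{x,w}(z)}{K_{x,y}(z)}-1\right|=\left|\frac{G(x,y)G(z,w)}{G(x,w)G(z,y)}-1\right|\le C\theta^k.
\]
Multiplying by $K_{x,y}(z)$ and using \eqref{e:Kq} completes the proof of \eqref{e:K}.

Sum \eqref{e:K} over $z$. The points with a given $p$ contribute at most $C\theta^k\eta(r)$, and each $k$ arises from at most two vertices $p$. So the total is at most $C\eta(r)$. Applied to the triple $(e,x,xy)$ of the statement, this proves the lemma, by left invariance, \eqref{e:f} and \eqref{e:eta}.
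\end{proof}

\begin{lemm}\label{L:lin}
For all $x\in\Gamma$, we have $c|x|\le f_r(x)\le C(1+|x|)$.
\end{lemm}

\begin{proof}
On the finite set $\bB_1$ the functions $f_r$ are uniformly bounded, since they are continuous in $r$ and converge as $r\uparrow R$. The upper bound then follows from Lemma~\ref{L:add}.

For each vertex $p$ of a geodesic from $e$ to $x$, let
\[
\Omega_p=\{z:\ \gp{e}{z}_p\le D\ \text{and}\ \gp{x}{z}_p\le D\}.
\]
The identity $\gp{x}{z}-|p|=\gp{x}{z}_p-\gp{e}{z}_p$ shows that each $z$ lies in at most $2D+1$ of these sets. For any $y\in\Gamma$, Lemma~\ref{L:turn} applied to $(p^{-1},p^{-1}x,y)$ gives an index $i$ with $pg_iy\in\Omega_p$. By \eqref{e:triv} and $G(e,g_i)\ge G_1(e,g_i)>0$, we have $G(p,pg_iy)\ge c\,G(e,y)$. There are finitely many indices and each map $y\mapsto pg_iy$ is injective, so
\[
\sum_{z\in\Omega_p}G(p,z)^2\ge c\,\eta(r).
\]
Finally, \eqref{e:triv} and (G1) give $K_{e,x}(z)\ge c\,G(p,z)^2K_{e,x}(p)\ge c\,G(p,z)^2$. Summing over $z\in\Omega_p$ and then over $p$, we get $\sum_zK_{e,x}(z)\ge c|x|\eta(r)$. Now use \eqref{e:f} and \eqref{e:eta}.
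\end{proof}

\subsection{Proof of Theorem~\ref{T:exp}}

Both lemmas pass to the limit $f$. For $t\ge0$ define
\[
Q(t)=\limsup_{n\to\infty}\frac1n\log\sum_{x\in\bS_n}G_R(e,x)\,\e^{-tf(x)}.
\]
The number $Q(0)=\log H(R)$ is finite, because $G_R(e,\cdot)$ is bounded and not summable. By Lemma~\ref{L:lin}, $ct\le Q(0)-Q(t)\le Ct$. By H\"older's inequality, $Q$ is an upper limit of convex functions, so it is convex. Its difference quotients at $0$ are therefore monotone, and
\begin{equation}\label{e:slope}
b:=\lim_{t\downarrow0}\frac{Q(0)-Q(t)}{t}\quad\text{exists in }(0,\infty).
\end{equation}

It remains to compare $\log H$ with $Q$. Let $L\ge1$ be an integer. If $|x|\ge L$, a geodesic from $e$ to $x$ can be cut into at most $2|x|/L$ pieces of length at most $L$. By Lemma~\ref{L:add},
\[
|f_r(x)-f(x)|\le\frac{2|x|}{L}\Bigl(2C_1+\max_{\bB_L}|f_r-f|\Bigr).
\]
Given $\varepsilon>0$, take $L\ge2(2C_1+1)/\varepsilon$, and then $r_0<R$ such that the maximum is at most $1$ for $r\in[r_0,R)$. Thus $|f_r(x)-f(x)|\le\varepsilon|x|$ for $r\in[r_0,R)$ and $|x|\ge L$. By \eqref{e:f},
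\begin{equation}\label{e:int}
\log\frac{R\,G_R(e,x)}{r\,G_r(e,x)}=\int_r^R\frac{f_s(x)}{\sqrt{R-s}}\,\mathrm ds.
\end{equation}
Put $t=2\sqrt{R-r}$. For $r\in[r_0,R)$ and $|x|\ge L$, the integral differs from $tf(x)$ by at most $\varepsilon t|x|$. Summing over spheres and taking growth rates, we obtain
\[
|\log H(r)-Q(t)|\le\varepsilon t,\qquad r_0\le r<R.
\]
Since $\varepsilon$ is arbitrary, \eqref{e:slope} proves the theorem with $C_0=2b$. \qed

\medskip
Theorems \ref{T:H}, \ref{T:vol} and \ref{T:exp} give Theorem~\ref{T:1}, with $C_*=C_0H(R)$. Together with Theorem~\ref{T:dim} and the formula $\dim_H\partial\Gamma=v/\log a$, they give all of Theorem~\ref{T:2} except the upper bound on $\dim_H\Lambda$ at $\lambda=R$. This completes the proof of the main theorems of \cite{SWX}.

\section{The limit set in the critical case}\label{s:crit}

Let $\lambda=R$. We can no longer take $\beta>1$ in \eqref{e:first}, and the following lemma serves instead. Let $N_k$ be the largest number of particles on a single ray that are located in $\bB_k$. It is almost surely finite by transience.

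\begin{lemm}\label{L:visits}
Almost surely, $N_k<k^4$ for all large $k$.
\end{lemm}

\begin{proof}
For large $k$ put $r=R-k^{-2}\ge1$. By \eqref{e:int} and Lemma~\ref{L:lin}, $G_R(x,y)\le C\,G_r(x,y)$ for all $x,y\in\bB_k$, with $C$ independent of $k$. As an operator on $\ell^2(\Gamma)$, $G_r$ has norm at most $(1-r\rho)^{-1}=Rk^2$. Hence the matrix $(G_R(x,y))_{x,y\in\bB_k}$ has norm at most $Ck^2$.

Consider the sequences of $k$ particles located in $\bB_k$, each of which is a strict ancestor of the next. By the branching property, their expected number is at most
\[
\sum_{z_1,\ldots,z_k\in\bB_k}G_R(e,z_1)G_R(z_1,z_2)\cdots G_R(z_{k-1},z_k)\le|\bB_k|^{1/2}(Ck^2)^k.
\]
If $N_k\ge k^4$, there are at least $\binom{k^4}{k}\ge k^{3k}$ such sequences. So $\P(N_k\ge k^4)\le|\bB_k|^{1/2}(C/k)^k$. This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}: upper bound at $\lambda=R$]
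Let $s>h(R)$. By \eqref{e:first} with $\beta=1$ and $t=2s$, the sum $\Xi=\sum_{u\ne\emptyset}a^{2s|\Delta_u|-s|X_{u^-}|}$ is almost surely finite. By \eqref{e:ell}, it follows that $\sum_u\ell_u^s<\infty$ and that $\ell_u\le C\,\Xi^{1/(2s)}a^{-|X_{u^-}|/2}$. Hence, for each $\varepsilon\in(0,1)$,
\[
\sup_\gamma\sum_{n\ge1}\ell_{\gamma_n}^\varepsilon\le C\,\Xi^{\varepsilon/(2s)}\sum_{k\ge0}N_k\,a^{-\varepsilon k/2},
\]
which is finite by Lemma~\ref{L:visits}. Lemma~\ref{L:cover} gives $\dim_H\Lambda\le s/(1-\varepsilon)$. Let $\varepsilon\downarrow0$ and $s\downarrow h(R)$.
\end{proof}

\end{document}
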